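\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Nop}{\mathscr N}
\newcommand{\Lop}{\mathscr L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\medskip\noindent\textit{Step #1.}}
\allowdisplaybreaks

\begin{document}
\title{\bf Recovery of reaction-diffusion fronts behind an obstacle\\ in random and general heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study bistable and ignition fronts that pass a compact obstacle in dimension $N\geq2$. Recovery of the incoming front is known in homogeneous and periodic media. We remove all structural assumptions on the medium. For any front whose time derivative is uniformly positive in the transition zone, and under a standard invasion hypothesis, the trace left by an obstacle a time $t$ after the encounter is $O((\log t)^{1-N})$ on average over the position of the obstacle. This rate is optimal, and exceptional positions can occur. It follows that every stationary random front almost surely recovers behind every obstacle, with no phase shift. No mixing or smallness condition is needed, and the propagation need not be complete.
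\end{abstract}

\section{Introduction and main results}

We consider the problem
\begin{equation}\label{ext}
\begin{cases}
u_t=\Delta u+f(x,u),& x\in\Omega,\ t\in\R,\\
\mathcal Bu=0,& x\in\partial\Omega,\ t\in\R,
\end{cases}
\end{equation}
in a connected exterior domain $\Omega=\R^N\setminus K$, $N\geq2$. The obstacle $K$ is the closure of a bounded smooth open set. The boundary condition is either the Neumann condition, $\mathcal Bu=\partial_\nu u$, or the Dirichlet condition, $\mathcal Bu=u$. The reaction $f:\R^N\times[0,1]\to\R$ is subject to two conditions.
\begin{description}
\item[(f1)] (regularity) $f$ is $C^{\alpha}$ in $x$ for some $\alpha\in(0,1)$ and $C^{1,1}$ in $u$, and each norm is bounded uniformly in the other variable.
\item[(f2)] (end states) $f(x,0)=f(x,1)=0$. There are $\eta\in(0,1/4)$ and $\beta>0$ such that $f_u\leq-\beta$ on $\R^N\times[1-2\eta,1]$. On $\R^N\times[0,2\eta]$, either $f_u\leq-\beta$ (the bistable case) or $f\equiv0$ (the ignition case).
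\end{description}
We extend $f$ to a $C^1$ function of $u\in\R$ that is affine for $u\le0$ and for $u\ge1$. The question is whether a front of
\begin{equation}\label{whole}
u_t=\Delta u+f(x,u),\qquad x\in\R^N,
\end{equation}
regains its shape and its position after meeting $K$.

Berestycki, Hamel and Matano \cite{bhm} proved this for planar bistable fronts in a homogeneous medium. Their result was extended to lattices in \cite{hhv} and to V-shaped fronts in \cite{gm}. For periodic bistable media, Jia, Sheng and Wang \cite{jsw} obtained recovery of the pulsating front in a coordinate direction. They assumed complete propagation and a bound on the relative error far ahead of the front. Sheng \cite{sheng} recently dispensed with the second assumption. For periodic ignition media, Long, Zhang and Sheng \cite{lzs} proved recovery and uniqueness under that assumption and left its removal open.

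Fronts make sense in any medium \cite{bh12}, and it is natural to ask whether recovery depends on periodicity at all. Fronts in disordered media are well understood on the line and in cylinders, where they are stable up to a time shift \cite{shen,nr,z13}. In $\R^N$ with $N\geq2$ the situation is different. Zlato\v s \cite{z17} showed that fronts can have a very irregular geometry. He also showed that a solution lying between two time shifts of a front need not approach any time shift of it, even locally. The method of \cite{sheng} uses a periodic adjoint eigenfunction, which is not available in a general medium. To our knowledge, no recovery theorem was known in random media.

Here we prove that, in any medium, a front forgets obstacles placed at most positions, and we find the optimal rate. In stationary media this gives almost sure recovery. We begin with the class of fronts.

\begin{defi}\label{uniform}
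A \emph{uniform front} is an entire solution $0<W<1$ of \eqref{whole} such that, for each $\eps\in(0,1/2)$, there is $m(\eps)>0$ with
\[
W_t\geq m(\eps)\quad\text{wherever}\quad \eps<W<1-\eps .
\]
Its \emph{arrival time} $T(x)$ is defined by $W(x,T(x))=1/2$. By \emph{the data} we mean $N$, the function $m$, and the constants in (f1)--(f2).
\end{defi}

Nothing is assumed about the direction, the mean speed or the shape of the level sets. Pulsating fronts $U(x,x\cdot e-ct)$ with $c>0$ are uniform, since they are strictly increasing in time \cite{bh02,bh12}. The following hypothesis lets the front go around an obstacle.
\begin{description}
\item[(A)] (invasion) There are $\theta\in(0,1)$ and $R_0>0$ such that the solution $V^y$ of \eqref{whole} with initial value $\theta\one_{B_{R_0}(y)}$ satisfies $V^y(y+x,t)\to1$ as $t\to\infty$, locally uniformly in $x$ and uniformly in $y\in\R^N$.
\end{description}

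We first construct the solution that describes the encounter.

\begin{theo}\label{existence}
Assume (f1)--(f2) and let $W$ be a uniform front. Then \eqref{ext} has a unique entire solution $0\leq u\leq1$ such that $u-W\to0$ uniformly in $\overline\Omega$ as $t\to-\infty$. It satisfies $u_t\geq0$.
\end{theo}

Set $u_\infty=\lim_{t\to+\infty}u(\cdot,t)$. The propagation is called \emph{complete} if $u_\infty\equiv1$. Our main result is the following.

\begin{theo}\label{main}
Assume (f1)--(f2) and let $W$ be a uniform front. There are constants $C,\mu>0$ depending only on the data, and a bounded Borel function $\cE(z,t)\geq0$, nonincreasing in $t\geq0$, with the following properties.

(i) For all $z_0\in\R^N$ and $t\geq2$,
\begin{equation}\label{mean}
\frac1{|B_t|}\int_{B_t(z_0)}\cE(z,t)\,dz\leq\frac{C}{(\log t)^{N-1}}.
\end{equation}

(ii) If (A) holds, then for each $r\geq1$ there is $C_r$ such that, for every $z\in\R^N$ and every obstacle $K\subset B_r(z)$,
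\begin{equation}\label{trace}
|u(x,t')-W(x,t')|\leq C_r\big(\cE(z,t)+e^{-\mu|x-z|}\big)\quad\text{for }x\in\overline\Omega,\ t\geq0,\ t'\geq T(z)+t.
\end{equation}
Without (A), inequality \eqref{trace} holds for each obstacle with complete propagation, with a constant depending on $K$ and $z$.
\end{theo}

In particular, for each $\eps>0$ the set $\{z:\cE(z,\infty)\geq\eps\}$ has density zero.

We turn to random media. Fix the data. Let $\mathcal X$ be the set of pairs $(f,W)$, where $W$ is a uniform front for $f$ with these data and $T(0)=0$. We give $\mathcal X$ the topology of locally uniform convergence. Translations act on it by
\[
S_y(f,W)=\big(f(\cdot+y,\cdot),\,W(\cdot+y,\cdot+T(y))\big).
\]

\begin{defi}
A \emph{stationary front} is a Borel probability measure on $\mathcal X$ that is invariant under $S_y$ for all $y\in\R^N$.
\end{defi}

This is a multidimensional form of the random traveling waves of \cite{shen,nr}. Only the increments of $T$ are stationary, so the level sets may have unbounded fluctuations.

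\begin{theo}\label{random}
For any stationary front, the following statements hold almost surely.

(i) Let $K$ be any obstacle. If (A) holds, or if the propagation is complete, then
\begin{equation}\label{recovery}
u(x,t)-u_\infty(x)W(x,t)\to0\quad\text{as }t\to+\infty\text{ uniformly in }x\in\overline\Omega,
\end{equation}
and $u_\infty(x)\to1$ exponentially as $|x|\to\infty$.

(ii) If $0\leq u\leq1$ solves \eqref{whole} for $t>t_0$ and $u(\cdot,t_0)-W(\cdot,t_0)$ is continuous with compact support, then $u-W\to0$ uniformly in $\R^N$ as $t\to+\infty$.
\end{theo}

\begin{cor}\label{periodic}
If $f$ is periodic and satisfies (f1)--(f2), then (i) and (ii) hold for every pulsating front with positive speed, in every direction.
\end{cor}

The corollary contains the recovery theorem of \cite{sheng}. Together with Theorem \ref{existence}, it gives uniform recovery and uniqueness in the setting of \cite{lzs} without the extra assumption made there.

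Stationary fronts exist in large classes of media. Call a homogeneous reaction $f_0$ \emph{standard} if it satisfies (f1)--(f2), $\int_0^1f_0>0$, and for some $\theta_0\in(0,1)$ one has $f_0>0$ on $(\theta_0,1)$ and either $f_0<0$ or $f_0\equiv0$ on $(0,\theta_0)$. A steady state $w$ of \eqref{whole} is \emph{stable} if $\int|\nabla\psi|^2-f_u(x,w)\psi^2\geq0$ for all $\psi\in C_c^\infty(\R^N)$.

\begin{theo}\label{examples}
Let $f$ be a random reaction with translation invariant law. Suppose that it satisfies (f1)--(f2) with deterministic constants and that $f\geq f_0$ for a standard $f_0$. Then (A) holds. In each of the following cases there is a stationary front whose first marginal is the law of $f$.

(a) $N\leq3$, and $f=f_0=0$ for $u\leq\theta_0$.

(b) We are in the bistable case, and no reaction in the support of the law has a stable steady state with values in $(0,1)$.

(c) We are in the bistable case, $f_0'(\theta_0)>0$, and $|f-f_0|\leq\eps_0$. Here $\eps_0>0$ depends only on $N$, $f_0$ and the constants in (f1)--(f2).
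\end{theo}

Finally, the average in Theorem \ref{main} cannot be dropped and the rate cannot be improved.

\begin{theo}\label{sharp}
Consider the Dirichlet condition. There are reactions $f_n$, $n_0\le n\le\infty$, as close as we wish to $u(1-u)(8u-3)$, and uniform fronts for them, such that the data and (A) are uniform in $n$ and the following statements hold.

(i) For $f_\infty$ and $K=\overline{B_2}$, the convergence \eqref{recovery} fails.

(ii) For $n<\infty$, $f_n$ is periodic. There are $c>0$, $t_n\to\infty$, and sets of points $z\in B_{t_n}$ of measure at least $c|B_{t_n}|(\log t_n)^{1-N}$ with the following property. For $K=\overline{B_2(z)}$, one has $W-u\geq c$ at some point $(x,t)$ with $t\geq T(z)+t_n$ and $|x-z|\geq t_n/4$.
\end{theo}

\begin{rem}
The proof of Theorem \ref{main} has two new parts. Proposition \ref{domination} bounds the effect of a large disturbance, for all time, by a multiple of a solution of the equation linearized at $W$. Lemma \ref{plateau} shows that such a solution can stay large until time $t$ only if it is large on a piece of the front of radius $c\log t$. The linear responses to different positions add up to at most a multiple of $W_t$, so few of them can do this.

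Several tools are borrowed. The barriers follow \cite{fm,bhm,sheng}. The exponential of the phase appears in the entropy of \cite{sheng} and, for planar fronts, in the Hopf--Cole analysis of \cite{mn}. Viewing a linearized monotone dynamics as a backward Markov process is familiar from growth models \cite{ch}. The final summation is a form of the mass transport principle \cite{blps}.
\end{rem}

Section 2 collects estimates for uniform fronts. Section 3 proves Theorem \ref{existence} and reduces \eqref{ext} to inequalities in $\R^N$. Sections 4 and 5 prove Theorem \ref{main}. Section 6 treats stationary media, and Section 7 proves Theorem \ref{sharp}.

\section{Uniform fronts and the linearized equation}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the data. Write $a_+=\max\{a,0\}$, $W^h(x,t)=W(x,t+h)$, and
\[
p=W_t,\quad \xi=t-T(x),\quad \Nop[v]=v_t-\Delta v-f(x,v),\quad \Lop v=v_t-\Delta v-f_u(x,W)v .
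\]
Let $L\geq1$ bound $|f_u|$ and the Lipschitz constant of $f_u$ in $u$. By interpolation, $f_u$ is $C^{\alpha/2}$ in $x$. Hence $p$ is a bounded positive classical solution of $\Lop p=0$. Since $\nabla T=-\nabla W/p$ on $\{\xi=0\}$, the function $T$ has a Lipschitz constant $\ell\geq1$ depending only on the data. By Definition \ref{uniform}, $W$ tends to $0$ and $1$ uniformly as $\xi\to-\infty$ and $\xi\to+\infty$. Fix $A_0>0$ such that
\[
W\leq\eta\ \text{ for }\xi\leq-A_0,\qquad W\geq1-\eta\ \text{ for }\xi\geq A_0 .
\]

\begin{lem}\label{tails}
There is $\kappa\in(0,1)$, depending only on the data, such that
\begin{gather}
\kappa W(1-W)\leq p\leq\kappa^{-1}W(1-W),\label{pW}\\
W\leq e^{\kappa\xi},\qquad ce^{-|\xi|/\kappa}\leq p\leq Ce^{-\kappa|\xi|},\qquad |\nabla p|+|p_t|\leq Cp,\qquad|\nabla W|\leq CW.\label{logp}
\end{gather}
\end{lem}

\begin{proof}
Let $\eps=\min\{\eta,\beta/(4L)\}$ and $g_\pm(u)=u\pm Bu^2$. Here $B=2L/\beta$ in the bistable case and $B=0$ in the ignition case. Then $u/2\leq g_\pm\leq 3u/2$ on $[0,\eps]$, and
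\[
\Lop[g_\pm(W)]=(f-Wf_u)\pm B(2Wf-W^2f_u-2|\nabla W|^2).
\]
In the bistable case, $|f-Wf_u|\leq LW^2$ and $2Wf-W^2f_u\leq-\beta W^2/2$ for $W\leq\eps$. Thus, in both cases, $\pm\Lop[g_\pm(W)]\leq0$ in $\{W<\eps\}$.

Let $w=cg_+(W)-p$ or $w=p-Cg_-(W)$, with constants chosen so that $w<0$ on $\{W=\eps\}$. Since $f_u\leq0$ on $\{W<\eps\}$, the function $\tilde w=w_+\one_{\{W<\eps\}}$ is a bounded subsolution of the heat equation in $\R^{N+1}$. It tends to $0$ uniformly as $\xi\to-\infty$. For $|y-x|\leq j/(2\ell)$ we have $\xi(y,t-j)\leq\xi(x,t)-j/2$. Therefore
\[
\tilde w(x,t)\leq \big(e^{j\Delta}\tilde w(\cdot,t-j)\big)(x)\to0\quad\text{as }j\to\infty .
\]
This proves \eqref{pW} where $W\leq\eps$. Where $W\geq1-\eps$, use $1-W$ in place of $W$ and $B=2L/\beta$. The corresponding $\tilde w$ is a bounded entire subsolution of $\partial_t-\Delta+\beta$, so it vanishes. In the remaining region, \eqref{pW} follows from Definition \ref{uniform}.

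Integrating \eqref{pW} in time gives the first two estimates in \eqref{logp}, and also $p(x,t+2)\leq Cp(x,t)$. By the Harnack inequality, $p\leq Cp(x,t)$ on $B_1(x)\times[t-1,t+1]$. The Schauder estimate now gives the third estimate. The last one follows by integrating $|\nabla p|\leq Cp$ in time.
\end{proof}

Suppose that $u_1,u_2$ take values in $[0,1]$ and are a subsolution and a supersolution of \eqref{whole} in $B_\rho(y)\times(s,\infty)$, with $u_1\leq u_2$ at time $s$. Comparing $u_1-u_2$ with $\exp(C(t-s)+\sqrt{1+|x-y|^2}-\rho)$ gives
\begin{equation}\label{local}
u_1-u_2\leq e^{C(t-s)+|x-y|+1-\rho}.
\end{equation}

\begin{lem}\label{speed}
If $s\leq T(y)$, there is $y'$ with $T(y')=s$ and $|y'-y|\leq C(1+T(y)-s)$.
\end{lem}

\begin{proof}
If $T>s$ on $B_\rho(y)$, then $W(\cdot,s-A_0)\leq\eta$ there. Apply \eqref{local} to $W$ and the constant $\eta$ at the point $(y,T(y))$. This gives $1/4\leq e^{C(T(y)-s+A_0)+1-\rho}$, which bounds $\rho$. The claim follows from the continuity of $T$.
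\end{proof}

Let $\Gamma(x,t;y,s)$ be the fundamental solution of $\Lop$. For bounded Borel functions $\varphi$ and $s<t$, set
\[
P_{t,s}\varphi(x)=\frac1{p(x,t)}\int_{\R^N}\Gamma(x,t;y,s)\,p(y,s)\varphi(y)\,dy .
\]
These operators are positive, $P_{t,s}1=1$, and $P_{t,s}P_{s,s'}=P_{t,s'}$. Let $H=H(x-y,t-s)$ be the heat kernel. Since $|f_u|\leq L$, and by \eqref{logp},
\begin{equation}\label{kernel}
\Big|\log\frac{\Gamma}{H}\Big|\leq L(t-s),\qquad
\Big|\log\frac{p(y,s)}{p(x,t)}\Big|\leq C(t-s+|x-y|).
\end{equation}
In particular, if $F>0$ is bounded and $\log F$ is $1$-Lipschitz, then
\begin{equation}\label{PF}
e^{-C(1+t-s)}F\leq P_{t,s}F\leq e^{C(1+t-s)}F .
\end{equation}

\begin{lem}\label{timereg}
For $|\sigma|\leq1/4$,
\[
|P_{s+1+\sigma,s}\varphi-P_{s+1,s}\varphi|\leq C|\sigma|\big(P_{s+1,s}[\varphi^2]\big)^{1/2}.
\]
\end{lem}

\begin{proof}
Fix $x$. The function $v(x',t)=p(x',t)P_{t,s}\varphi(x')$ solves $\Lop v=0$. For $|x'-x|\leq1$ and $|t-s-1|\leq1/2$, the Cauchy--Schwarz inequality gives
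\[
v(x',t)^2\leq p(x,s+1)\,P_{s+1,s}[\varphi^2](x)\int\frac{\Gamma(x',t;y,s)^2}{\Gamma(x,s+1;y,s)}\,p(y,s)\,dy .
\]
By \eqref{kernel}, the quotient is at most $C\exp(-|x'-y|^2/3+|x-y|^2/4)$, and the integral is at most $Cp(x,s+1)$. The Schauder estimate then bounds $|v|+|v_t|$ at $(x,t)$ by $Cp(x,s+1)(P_{s+1,s}[\varphi^2](x))^{1/2}$ for $|t-s-1|\leq1/4$. The claim follows because $|p_t|\leq Cp$.
\end{proof}

We next construct weights adapted to the front. Fix $z\in\R^N$ and $r\geq1$. There is a smooth function $\bar T$ such that
\[
|\nabla\bar T|\leq\ell,\qquad|\Delta\bar T|\leq\tfrac14,\qquad T-Cr\leq\bar T\leq T,\qquad \bar T\text{ is constant on }B_r(z).
\]
Indeed, let $\rho$ be a large multiple of $\ell$. Compose $T$ with the $1$-Lipschitz map $x\mapsto z+(1-(r+\rho)/|x-z|)_+(x-z)$, mollify at scale $\rho$, and subtract $\ell(r+2\rho)$.

Fix a smooth function $\varrho$ with $\varrho=0$ on $(-\infty,0]$, $0\leq\varrho'\leq1$, and $\varrho'=1$ on $[1,\infty)$. Let $\lambda=\min\{\kappa/2,1/(8\ell^2)\}$. For $R\in[r,\infty]$ define
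\[
\phi=e^{-\lambda\varrho(\bar T(x)-t)},\qquad E_R=e^{-\mu\varrho(|x-z|-R)},\qquad \zeta_R=\phi E_R,
\]
where $E_\infty=1$ and $\mu$ is chosen below. The weight $\phi$ is comparable to $\min\{1,e^{\lambda\xi}\}$, with constants depending on $r$. We have $0\leq\partial_t\zeta_R\leq\lambda\zeta_R$, and $\zeta_R$ does not depend on $x$ in $B_r(z)$. Call a function $a(x,t)$ \emph{$A$-admissible} if $|a|\leq L$, $a\leq0$ for $\xi\leq-A$, and $a\leq-\beta$ for $\xi\geq A$.

\begin{lem}\label{weight}
There are $\omega,\mu\in(0,1)$, depending only on the data, with the following property. For each $A>0$ there is $A'$, depending only on the data, $A$ and $r$, such that
\begin{equation}\label{wineq}
(\partial_t-\Delta-a)\zeta_R\geq\omega\zeta_R-A'E_R\one_{\{|\xi|\leq A'\}}
\end{equation}
for all $A$-admissible $a$ and all $R\in[r,\infty]$. Moreover, for $s<t$ and $\rho\geq0$,
\begin{equation}\label{confine}
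\int_{\{|\xi(y,s)|\geq\rho\}}\Gamma(x,t;y,s)\,p(y,s)\,dy\leq Ce^{-\kappa\rho/2}.
\end{equation}
\end{lem}

\begin{proof}
For $t\leq\bar T-1$ we have $\phi_t-\Delta\phi=(\lambda+\lambda\Delta\bar T-\lambda^2|\nabla\bar T|^2)\phi\geq\lambda\phi/2$. For $t\geq\bar T$ we have $\phi=1$. In between, $\phi_t-\Delta\phi$ is bounded. Since $|\nabla\phi|\leq\phi$, the terms containing derivatives of $E_R$ are bounded by $C\mu\zeta_R$. So \eqref{wineq} holds with $2\omega=\min\{\lambda/2,\beta\}$ and $\mu$ small.

Now take $r=1$, $R=\infty$ and $a=f_u(x,W)$. Then $\Lop\phi\geq\omega\phi-Cp$. Hence $e^{-\omega(t-s)}\phi+C\omega^{-1}(1-e^{-\omega(t-s)})p$ is a supersolution of $\Lop$, and $\int\Gamma(x,t;y,s)\phi(y,s)\,dy\leq C$. Since $p\leq Ce^{-\kappa|\xi|/2}\phi$, we obtain \eqref{confine}.
\end{proof}

Finally, let $\gamma=\mu/(1+\ell)$ and define
\begin{equation}\label{response}
F_z(x,t)=e^{-\gamma(|x-z|+|t-T(z)|)},\qquad q_z(\cdot,t)=\int_{-\infty}^tP_{t,s}F_z(\cdot,s)\,ds,\qquad v_z=p\,q_z .
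\end{equation}
Then $0\leq q_z\leq2/\gamma$ and $\Lop v_z=pF_z$. We call $v_z$ the \emph{linear response} at $z$. The function in Theorem \ref{main} is
\begin{equation}\label{defE}
\cE(z,t)=\sup\{v_z(x,t'):x\in\R^N,\ t'\geq T(z)+t\}.
\end{equation}

\section{The entire solution around the obstacle}

In this section $K\subset B_r(z)$. After translations we may assume $z=0$ and $T(0)=0$. Constants may also depend on $r$.

Apply Lemma \ref{weight} with $A=A_0$. On $\{|\xi|\leq A'\}$ we have $p\geq c$ and $\ell|x|\geq|t|-A'$. Therefore
\[
A'E_R\one_{\{|\xi|\leq A'\}}\leq B\,e_R(t)\,p,\qquad e_R(t):=\exp\Big(-\mu\Big(\frac{|t|-A'}{\ell}-R-1\Big)_+\Big),
\]
with $B$ independent of $R<\infty$. Fix $\delta\in(0,\eta]$ with $\delta B\leq\omega/2$. When (A) is assumed, we also require $2\delta\leq1-\theta$. Since $e_R$ is integrable, there are functions $\sigma^\pm(t)$ such that
\[
(\sigma^\pm)'=1\pm\delta Be_R(\sigma^\pm),\qquad 0\leq\pm(\sigma^\pm(t)-t)\leq C_R,\qquad\lim_{t\to-\infty}(\sigma^\pm(t)-t)=0.
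\]
Define
\[
w_R^\pm(x,t)=(W\pm\delta\zeta_R)(x,\sigma^\pm(t)).
\]
The difference quotient $a$ of $f$ between $W$ and $W\pm\delta\zeta_R$ is $A_0$-admissible. With the right-hand sides evaluated at time $\sigma^\pm(t)$, we get
\begin{equation}\label{barrier}
\pm\Nop[w_R^\pm]=\delta Be_R\,(p\pm\delta\partial_t\zeta_R)+\delta(\partial_t-\Delta-a)\zeta_R\geq\tfrac12\delta\omega\zeta_R .
\end{equation}
The functions $W+\delta\zeta_R$ and $(W-\delta\zeta_R)_+$ are nondecreasing in time. For the second one, note that $\partial_t\zeta_R\neq0$ forces $W<1/2$. At such points $p\geq\lambda W\geq\delta\partial_t\zeta_R$ whenever $W\geq\delta\zeta_R$.

\begin{proof}[Proof of Theorem \ref{existence}]
\textit{Step 1. Existence.} Take $R=r+1$. Let $0\leq\chi\leq1$ be smooth, equal to $0$ on $B_r$ and to $1$ outside $B_{r+1}$. Put $\tilde w=(\chi W+\delta\zeta_R)(x,\sigma^+(t))$. By \eqref{barrier} and Lemma \ref{tails}, $\Nop[\tilde w]\geq ce^{\lambda t}-Ce^{\kappa t}$ on $B_{r+1}$ for $t\leq0$. Since $\lambda<\kappa$, there is $S>0$ such that, for $t\leq-S$, we have $\Nop[\tilde w]\geq0$ everywhere and $w^-_R<0$ on $B_{r+1}$.

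Near $K$, the function $\tilde w$ is positive and independent of $x$. Thus $(w_R^-)_+\leq\tilde w$ are a subsolution and a supersolution of \eqref{ext} for $t\leq-S$, for either boundary condition. For $n>S$, let $u_n$ solve \eqref{ext} for $t>-n$ with $u_n(\cdot,-n)=(w_R^-)_+(\cdot,-n)$. By comparison, $u_n$ takes values in $[0,1]$ and is nondecreasing in $n$ and in $t$. Its limit $u$ is an entire solution with $u_t\geq0$ and
\begin{equation}\label{early}
(w^-_{r+1})_+\leq u\leq w^+_{r+1}\qquad\text{for }t\leq-S .
\end{equation}
As $t\to-\infty$, $\zeta_{r+1}\to0$ uniformly, so $u-W\to0$ uniformly.

\step{2} \textit{Uniqueness.} Let $\tilde u$ be another solution as in the statement. For very negative times, $\tilde u\leq2\eta$ in $\{t-\bar T<-A_0\}$, so $\tilde u$ is a subsolution of the heat equation there. In this region $\psi=e^{2\lambda(t-\bar T+A_0)}$ is a supersolution and $\psi\geq W$. Moreover $\psi=1$ on $\{t-\bar T=-A_0\}$, and $\psi$ is independent of $x$ near $K$. Comparison from time $s$ gives $\tilde u\leq\psi+\|(\tilde u-W)(\cdot,s)\|_\infty$. Letting $s\to-\infty$, we find $\tilde u\leq C\phi^2$ for very negative times. The same holds for $u$. Hence
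\[
|\tilde u-u|(\cdot,s)\leq\eps_s\,\phi(\cdot,s),\qquad\text{where }\eps_s\to0\text{ as }s\to-\infty.
\]

Take $A'$ from Lemma \ref{weight} with $A=A_0+1$. By interior estimates, there is $t_*$ such that, for $t\leq t_*+1$, we have $|u-W|\leq\eta/2$ everywhere and $u_t\geq c$ on $\{|\xi|\leq A'+1\}$. Let $B'=A'/(c\omega)$ and
\[
u^\pm=u\big(x,t\pm B'\eps_s(1-e^{-\omega(t-s)})\big)\pm\eps_se^{-\omega(t-s)}\phi(x,t).
\]
If $B'\eps_s\leq1$ and $\eps_s\leq\eta/2$, then \eqref{wineq} with $R=\infty$ gives
\[
\pm\Nop[u^\pm]\geq\eps_se^{-\omega(t-s)}\big(B'\omega u_t-A'\one_{\{|\xi|\leq A'\}}\big)\geq0\qquad\text{for }s\leq t\leq t_*,
\]
where $u_t$ is evaluated at the shifted time. Also $\pm\mathcal Bu^\pm\geq0$. Thus $u^-\leq\tilde u\leq u^+$. Letting $s\to-\infty$ gives $\tilde u=u$ for $t\leq t_*$, and hence for all $t$.
\end{proof}

\begin{lem}\label{around}
If (A) holds, there are $R\geq r+1$ and $t_1$, depending only on the data, $r$ and (A), such that
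\begin{equation}\label{sphere}
u\geq1-\delta\quad\text{on }\partial B_R\times[t_1,\infty).
\end{equation}
\end{lem}

\begin{proof}
Choose $\tau$ such that $V^y(\cdot,\tau)\geq1-\delta/2$ on $B_{R_0+1}(y)$ for all $y$. Choose $\rho$ such that $e^{C\tau+R_0+2-\rho}\leq\delta/2$, with $C$ from \eqref{local}, and let $R=r+\rho$. For $|y|\geq R$, \eqref{local} gives the implication
\begin{equation}\label{chain}
u(\cdot,s)\geq\theta\text{ on }B_{R_0}(y)\quad\Longrightarrow\quad u(\cdot,s+\tau)\geq1-\delta\text{ on }B_{R_0+1}(y).
\end{equation}
Let $S_1\geq\max\{S,\ell R\}$. By Lemma \ref{speed}, there is $y$ with $T(y)=-2S_1$ and $R\leq|y|\leq CS_1$. If the constant $S_1$ is large, \eqref{early} gives $u(\cdot,-S_1)\geq1-2\delta\geq\theta$ on $B_{R_0}(y)$. Since $N\geq2$, every point of $\partial B_R$ can be reached from $y$ by a bounded number of steps of length at most $1$ within $\{|x|\geq R\}$. Iterate \eqref{chain} and use $u_t\geq0$.
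\end{proof}

If the propagation is complete, \eqref{sphere} holds with $R=r+1$ and some $t_1$ depending on $K$. The next lemma removes the obstacle from the problem.

\begin{lem}\label{reduce}
Assume \eqref{sphere}. There are constants $D,M\geq1$, depending only on the data, $r$, $\delta$, $R$ and $t_1$, and continuous functions $Z_\pm$ on $\R^{N+1}$ such that
\begin{gather}
W(x,t-d(t))\leq Z_\pm(x,t)\leq W(x,t+d(t)),\quad\text{where }0\leq d\leq D,\ \ d(-\infty)=0,\label{Z1}\\
\pm\Nop[Z_\pm]\leq MpF_0\quad\text{in the sense of distributions},\label{Z2}\\
Z_--Me^{-\mu|x|}\leq u\leq Z_++Me^{-\mu|x|}\quad\text{in }\overline\Omega\times\R.\label{Z3}
\end{gather}
The same conclusion holds for $u$ as in Theorem \ref{random}(ii), with constants depending on $u$ and with \eqref{Z3} in $\R^N\times[t_0,\infty)$.
\end{lem}

\begin{proof}
\textit{Step 1.} We claim that, for a large constant $D_0$,
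\begin{equation}\label{trap0}
w_R^-(x,t-D_0)\leq u(x,t)\leq w_R^+(x,t+D_0)\qquad\text{for }|x|\geq R,\ t\in\R.
\end{equation}
For $t\leq-S$, this follows from \eqref{early}, the inequality $\zeta_R\geq\zeta_{r+1}$, and the monotonicity in time noted after \eqref{barrier}. Consider next $x\in\partial B_R$. There $\zeta_R=1$ for large times, so $w_R^+(x,t+D_0)\geq1$ for $t\geq-S$ if $D_0$ is large. Also $w_R^-(x,t-D_0)\leq0$ for $t\leq t_1$ if $D_0$ is large, and $w_R^-(x,\cdot)\leq1-\delta$ at all times by monotonicity. By \eqref{sphere}, the claim holds on $\partial B_R$. It then holds for $|x|\geq R$ by comparison.

Write $\zeta=\zeta_R$. Since $0\leq\zeta_t\leq\lambda\zeta$, inequalities \eqref{trap0} and \eqref{early} give
\begin{equation}\label{trap}
W(x,t-d(t))-\delta\zeta\leq u\leq W(x,t+d(t))+M_0\zeta\qquad\text{for }|x|\geq R,
\end{equation}
with $d$ as in \eqref{Z1} and some $M_0\geq1$.

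\step{2} On $\{R\leq|x|\leq R+1\}$, both $u$ and $W$ are bounded by a multiple of $\zeta$. After enlarging $M_0$, we have $|u-W|\leq M_0\zeta$ there. Define $Z_\pm=W$ for $|x|\leq R+1$ and
\[
Z_+=\max\{W,u-M_0\zeta\},\qquad Z_-=\min\{W,u+M_0\zeta\}\qquad\text{for }|x|\geq R .
\]
The definitions agree on the overlap. Properties \eqref{Z1} and \eqref{Z3} follow from \eqref{trap} and the definition.

On the open set $\{Z_\pm\neq W\}$ we have $\pm\Nop[Z_\pm]=-M_0(\partial_t-\Delta-a)\zeta$, where $a$ is the difference quotient of $f$ between $u$ and $Z_\pm$. By \eqref{trap} and \eqref{Z1}, there is $A$ such that $u,Z_\pm\leq2\eta$ for $\xi\leq-A$ and $u,Z_\pm\geq1-2\eta$ for $\xi\geq A$. Lemma \ref{weight} and Kato's inequality give
\[
\pm\Nop[Z_\pm]\leq M_0A'E_R\one_{\{|\xi|\leq A'\}}\quad\text{in }\R^{N+1}.
\]
On $\{|\xi|\leq A'\}$ we have $p\geq c$ and $|x|+|t|\leq(1+\ell)|x|+A'$. This proves \eqref{Z2}.

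\step{3} Let $u$ be as in Theorem \ref{random}(ii), with $u=W$ outside $B_R$ at time $t_0$. For large $D_0$, the inequalities in \eqref{trap0} hold on all of $\R^N$ at time $t_0$, and hence for $t\geq t_0$. So does \eqref{trap}. Choose $M_0$ such that also $|u-W|\leq M_0\zeta$ at time $t_0$. Define $Z_\pm$ by the formulas above on $\R^N\times[t_0,\infty)$, and set $Z_\pm=W$ for $t\leq t_0$. These functions are continuous, and the argument of Step 2 applies.
\end{proof}

\section{Comparison with the linear response}

In this section we bound $Z_\pm-W$ by the linear response. We measure the distance to $W$ by a local time shift $g$, and show that $e^{kg}$ obeys a linear inequality when $k$ is large.

By \eqref{logp}, we can fix $C_0>1$ and $\sigma_0\in(0,1/4]$ with $C_0\sigma_0\leq1/2$ such that, for $|\sigma|\leq\sigma_0$,
\begin{equation}\label{taylor}
p(x,s+\sigma)\leq2p(x,s),\qquad|W(x,s+\sigma)-W(x,s)-\sigma p(x,s)|\leq(C_0-1)\sigma^2p(x,s).
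\end{equation}
Let $\iota\in\{1,-1\}$, $D\geq1$ and $M\geq0$. Let $Z$ be a continuous function on $\R^N\times[s-D-1,\infty)$ such that
\begin{equation}\label{Zhyp}
W^{-D}\leq Z\leq W^D,\qquad \iota\Nop[Z]\leq MpF_z\ \text{ in the sense of distributions}.
\end{equation}
For $h\in[0,D]$ put
\[
Y_h(x,t)=\iota\,[Z(x,t-\iota h)-W(x,t)].
\]
A Borel function $g:\R^N\to[0,D]$ is a \emph{phase bound at time $s$} if
\begin{equation}\label{phase}
Y_h(x,s+\sigma)\leq\sigma^2p(x,s)\qquad\text{whenever }g(x)\leq h\leq D\text{ and }|\sigma|\leq\sigma_0 .
\end{equation}
The tolerance $\sigma^2$ is what allows this property to be iterated without loss.

\begin{lem}\label{onestep}
There are $k,C_*>0$, depending only on the data and $D$, with the following property. If $g$ is a phase bound at time $s$, then the function $g'$ defined by
\[
e^{kg'}=\min\big\{e^{kD},\ P_{s+1,s}[e^{kg}]+C_*MF_z(\cdot,s)\big\}
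\]
is a phase bound at time $s+1$.
\end{lem}

\begin{proof}
In this proof constants may depend on $D$, but not on $M$. Write $P=P_{s+1,s}$. Fix $h\in[0,D]$ and set
\[
w=Y_h(\cdot,s)/p(\cdot,s),\qquad a=g-h\in[-D,D].
\]

\step{1} We claim that
\begin{equation}\label{wa}
|w|\leq C,\qquad w\leq a+Ca^2,\qquad w\leq-\tfrac12\min\{|a|,\sigma_0\}\ \text{ where }a\leq0 .
\end{equation}
The first bound follows from \eqref{Zhyp} and \eqref{logp}. For the others we use the identity
\[
Y_h(x,s)=Y_{h+b}(x,s+\iota b)+\iota\,[W(x,s+\iota b)-W(x,s)].
\]
By \eqref{phase} and \eqref{taylor}, it gives $w(x)\leq b+C_0b^2$ whenever $|b|\leq\sigma_0$ and $g(x)\leq h+b\leq D$. Take $b=a(x)$ if $|a(x)|\leq\sigma_0$, and $b=-\sigma_0$ if $a(x)<-\sigma_0$. Where $|a|>\sigma_0$, the second bound follows from the first. This proves \eqref{wa}.

\step{2} Let $\varphi$ be a Borel function with $\varphi\geq w$ and $|\varphi|\leq|w|$. We claim that, for $|\sigma|\leq\sigma_0$,
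\begin{equation}\label{quad}
\frac{Y_h(x,s+1+\sigma)}{p(x,s+1+\sigma)}\leq P[\varphi+C_1\varphi^2](x)+C_1MF_z(x,s)+\frac{\sigma^2}2,
\end{equation}
where $C_1$ does not depend on $\varphi$.

Set $G(x,t,Y)=\iota[f(x,W+\iota Y)-f(x,W)]$. This function is $L$-Lipschitz in $Y$, vanishes at $Y=0$, and is at most $f_u(x,W)Y+LY^2$. Since $\log(pF_z)$ is Lipschitz,
\[
(\partial_t-\Delta)Y_h\leq G(x,t,Y_h)+CM(pF_z)(x,s)\qquad\text{for }s<t<s+2 .
\]
Let $Y$ be the bounded solution of $Y_t-\Delta Y=G(x,t,Y)$ with $Y(\cdot,s)=p(\cdot,s)\varphi$. For $s\leq t\leq s+2$, comparison gives
\[
Y_h\leq Y+CM(pF_z)(x,s),\qquad|Y|\leq Ce^{(t-s)\Delta}|p(\cdot,s)\varphi| .
\]
By Jensen's inequality, the bound $p\leq C$ and \eqref{kernel},
\[
Y^2\leq Ce^{(t-s)\Delta}[p(\cdot,s)\varphi^2]\leq Cp\,P_{t,s}[\varphi^2].
\]
The last function solves $\Lop v=0$, and $\Lop Y\leq LY^2$. Duhamel's formula therefore gives $Y\leq pP_{t,s}[\varphi+C\varphi^2]$. Since $|\varphi|\leq C$, Lemma \ref{timereg} yields
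\[
P_{s+1+\sigma,s}[\varphi+C\varphi^2]\leq P[\varphi+C\varphi^2]+C'|\sigma|(P[\varphi^2])^{1/2}.
\]
Now \eqref{quad} follows from Young's inequality.

\step{3} Choose $\varphi=\max\{w,-1/(2C_1)\}$. Then $\varphi+C_1\varphi^2=Q(w)$, where $Q$ is nondecreasing, negative on $(-\infty,0)$, and satisfies $Q(w)\leq w+C_1w^2$. By \eqref{wa}, there are $C_2,c_2>0$ such that
\[
Q(w)\leq a+C_2a^2\ \text{ everywhere},\qquad Q(w)\leq-c_2\ \text{ where }a\leq-1/(3C_2).
\]
The quantity $(e^{ka}-1)/k$ is nondecreasing in $k>0$ and is at least $-1/k$. Also $e^y\geq1+y+y^2/3$ for $y\geq-1$, which we apply with $y=3C_2a$. Hence, with $k=\max\{3C_2,1/c_2\}$,
\[
Q(w)\leq(e^{ka}-1)/k\quad\text{everywhere}.
\]
The right-hand side of \eqref{quad} is therefore at most
\[
\frac1k\big(e^{-kh}P[e^{kg}](x)-1\big)+C_1MF_z(x,s)+\frac{\sigma^2}2 .
\]
Let $C_*=kC_1e^{kD}$. If $g'(x)\leq h<D$, this expression is at most $\sigma^2/2$, and \eqref{taylor} gives \eqref{phase} at time $s+1$. If $h=D$, then $Y_h\leq0$ by \eqref{Zhyp}. Finally $0\leq g'\leq D$, because $P[e^{kg}]\geq1$.
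\end{proof}

\begin{prop}\label{domination}
If $Z_\pm$ are continuous and satisfy \eqref{Z1}--\eqref{Z2}, then $\pm(Z_\pm-W)\leq CMv_0$ in $\R^{N+1}$, where $C$ depends only on the data and $D$.
\end{prop}

\begin{proof}
Take $Z=Z_\pm$ and $\iota=\pm1$. Fix $t\in\R$ and $\eps\in(0,1)$. By \eqref{Z1}, the constant $\eps$ is a phase bound at time $t-n$ for all large integers $n$. By \eqref{response} and \eqref{PF},
\[
q_0(\cdot,s+1)\geq P_{s+1,s}q_0(\cdot,s)+cF_0(\cdot,s).
\]
Applying Lemma \ref{onestep} $n$ times, we obtain by induction a phase bound $g$ at time $t$ with
\[
e^{kg}\leq e^{k\eps}+c^{-1}C_*Mq_0(\cdot,t).
\]
Thus $g\leq\eps+CMq_0(\cdot,t)$. The second bound in \eqref{wa} with $h=0$ gives $\iota(Z-W)\leq Cgp$ at time $t$. Let $\eps\to0$.
\end{proof}

\section{Large time behavior}

We now prove Theorem \ref{main}. The first step bounds the supremum of a linear response by its mass.

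\begin{lem}\label{plateau}
There is $t_*$, depending only on the data, such that for all $z\in\R^N$ and $t\geq t_*$,
\[
\cE(z,t)\leq Ct^{-c}+\frac{C}{t(\log t)^{N-1}}\int_{T(z)}^{T(z)+t}\!\!\int_{B_{Ct}(z)}v_z(x,s)\,dx\,ds .
\]
\end{lem}

\begin{proof}
Assume $z=0$ and $T(0)=0$. Let $\rho=c_0\log t$, with $c_0>0$ to be chosen, and let $t$ be large. For $s\geq t/4$ put $q(\cdot,s)=P_{s,t/4}\,q_0(\cdot,t/4)$. Since $F_0(\cdot,s)\leq e^{-\gamma|s|}$,
\begin{equation}\label{qq}
0\leq q\leq q_0\leq q+Ce^{-\gamma t/4}.
\end{equation}
Split the integral in \eqref{response} at time $-t$ and use \eqref{PF} on the later part. This shows that, for some $C_1$,
\begin{equation}\label{far}
q_0(y,s)\leq Ce^{-\gamma t}\qquad\text{for }|y|\geq C_1t,\ 0\le s\leq t .
\end{equation}

\step{1} \textit{The total variance is bounded.} Fix $(x_0,t_0)$ with $t_0\geq t$. For $t/4\leq s<t$ define
\[
\nu_s(dy)=\Gamma(x_0,t_0;y,s)\,p(y,s)\,dy,\qquad I(s)=\int q(\cdot,s)^2\,d\nu_s .
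\]
The mass of $\nu_s$ is $p(x_0,t_0)\leq C$. Thus $0\leq I\leq C$. Moreover,
\begin{equation}\label{rep}
(pq)(x_0,t_0)=\int q(\cdot,s)\,d\nu_s .
\end{equation}
For $t/2\leq s<t$ let
\[
J(y,s)=P_{s,s-5\rho}[q(\cdot,s-5\rho)^2](y)-q(y,s)^2 .
\]
By Jensen's inequality, for $s-5\rho\leq s'<s$,
\begin{equation}\label{var}
P_{s,s'}\big[(q(\cdot,s')-q(y,s))^2\big](y)=P_{s,s'}[q(\cdot,s')^2](y)-q(y,s)^2\leq J(y,s).
\end{equation}
Since $\int J(\cdot,s)\,d\nu_s=I(s-5\rho)-I(s)$, we have
\begin{equation}\label{total}
\int_{t/2}^t\int J(\cdot,s)\,d\nu_s\,ds\leq C\rho .
\end{equation}

\step{2} \textit{Small variance forces a plateau.} Let $t/2\leq s<t$ and $|\xi(y,s)|\leq\rho$. By Lemma \ref{speed}, there is $y'$ with $T(y')=s-3\rho$ and $|y'-y|\leq C\rho$. For $x\in B_{\rho/\ell}(y')$ we have $|T(x)-s+3\rho|\leq\rho$. For large $\rho$ it follows that
\[
\int_{s-5\rho}^{s-\rho}p(x,s')\,ds'=W(x,s-\rho)-W(x,s-5\rho)\geq\frac12 .
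\]
So the cylinder $\mathcal Q=B_{\rho/\ell}(y')\times[s-5\rho,s-\rho]$ satisfies $\iint_{\mathcal Q}p\geq c\rho^N$.

For $(x,s')\in\mathcal Q$, \eqref{kernel} shows that the kernel of $P_{s,s'}$ at $(y,x)$ is at least $e^{-C\rho}p(x,s')$. By \eqref{var},
\[
\iint_{\mathcal Q}(q-q(y,s))^2\,p\leq e^{C\rho}J(y,s).
\]
Average the inequality $q(y,s)\leq q+|q-q(y,s)|$ over $\mathcal Q$ with weight $p$. Since $pq\leq v_0$, we get
\begin{equation}\label{flat}
q(y,s)\leq C\rho^{-N}\iint_{\mathcal Q}v_0+e^{C\rho}J(y,s)^{1/2}.
\end{equation}

\step{3} In \eqref{rep}, use \eqref{confine} where $|\xi(y,s)|>\rho$, use \eqref{far} where $|y|\geq C_1t$, and use \eqref{flat} elsewhere. Together with \eqref{qq}, this gives
\[
v_0(x_0,t_0)\leq Ce^{-\gamma t/4}+Ce^{-\kappa\rho/2}+\frac C{\rho^N}\int_{s-5\rho}^{s}\int_{B_{2C_1t}}v_0+e^{C\rho}\Big(\int J(\cdot,s)\,d\nu_s\Big)^{1/2}.
\]
Now average over $s\in[t/2,t)$ and use \eqref{total}:
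\[
v_0(x_0,t_0)\leq Ce^{-\gamma t/4}+Ce^{-\kappa\rho/2}+\frac{C}{t\rho^{N-1}}\int_0^t\int_{B_{2C_1t}}v_0+e^{C_2\rho}\,t^{-1/2}.
\]
Here $C_2$ does not depend on $c_0$. Choose $c_0=1/(4C_2)$ and take the supremum over $(x_0,t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\cE$ in \eqref{defE} is bounded and nonincreasing in $t$. It is a supremum of continuous functions of $(z,t)$, so it is Borel. It suffices to prove \eqref{mean} for $t\geq t_*$.

For $z\in B_t(z_0)$ we have $|T(z)-T(z_0)|\leq\ell t$. Hence
\[
\int_{B_t(z_0)}F_z(x,s)\,dz\leq Ce^{-\gamma(|s-T(z_0)|-\ell t)_+}.
\]
The right-hand side does not depend on $x$, and its integral in $s$ is at most $Ct$. Since the operators $P$ preserve constants, \eqref{response} gives
\[
\int_{B_t(z_0)}v_z\,dz\leq Ct\,p\qquad\text{in }\R^{N+1}.
\]
Integrate Lemma \ref{plateau} over $z\in B_t(z_0)$ and use $\int_\R p(x,s)\,ds=1$. We obtain
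\[
\int_{B_t(z_0)}\cE(z,t)\,dz\leq Ct^{N-c}+\frac{C}{(\log t)^{N-1}}\int_{B_{Ct}(z_0)}\int_\R p\,ds\,dx\leq\frac{Ct^N}{(\log t)^{N-1}} .
\]
This proves (i). By Lemmas \ref{around} and \ref{reduce} and Proposition \ref{domination},
\[
|u-W|\leq C_r\big(v_z+e^{-\mu|x-z|}\big)\qquad\text{in }\overline\Omega\times\R,
\]
with $C_r$ independent of $z$ and $K$. This proves \eqref{trace} under (A). Under complete propagation, \eqref{sphere} holds directly and the same argument applies.
\end{proof}

\section{Recovery of the front in stationary media}

\begin{proof}[Proof of Theorem \ref{random}]
By parabolic estimates and \eqref{kernel}, each value $v_0(x,t)$ depends continuously on $(f,W)\in\mathcal X$. So $\cE(0,t)$ is a Borel function on $\mathcal X$. By construction, $\cE(z,t)=\cE(0,t)\circ S_z$. Taking expectations in \eqref{mean} gives
\[
\mathbb E\,\cE(0,t)\leq C(\log t)^{1-N}.
\]
Since $\cE(0,t)$ is nonincreasing, $\cE(0,t)\to0$ almost surely. Fix a pair $(f,W)$ with this property.

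(i) Every obstacle lies in some ball $B_r$, so \eqref{trace} gives
\begin{equation}\label{last}
|u(x,t)-W(x,t)|\leq C_K\big(\cE(0,t)+e^{-\mu|x|}\big)\qquad\text{for large }t.
\end{equation}
Letting $t\to\infty$ yields $0\leq1-u_\infty\leq C_Ke^{-\mu|x|}$. On bounded subsets of $\overline\Omega$, we have $u\to u_\infty$ and $W\to1$ uniformly. Hence, for every $\rho>0$,
\[
\limsup_{t\to\infty}\ \sup_{\overline\Omega}|u-u_\infty W|\leq2C_Ke^{-\mu\rho}.
\]
This proves \eqref{recovery}.

(ii) Lemma \ref{reduce} and Proposition \ref{domination} again give \eqref{last}, with a constant depending on $u$. In this case \eqref{trap} holds in all of $\R^N$. So any locally uniform limit of $u(\cdot,\cdot+t_n)$ with $t_n\to\infty$ is an entire solution with values in $[1-\eta,1]$. By (f2) it equals $1$. Thus $u\to1$ locally uniformly, and we conclude as in (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{periodic}]
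Translating a pulsating front by a period of the medium gives a time shift of the same front. Therefore $\cE(z,t)$ is periodic in $z$, and \eqref{mean} gives $\cE(z,t)\to0$ for almost every $z$. Take one such $z$ as the origin and repeat the preceding proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Property (A) follows by comparison from the spreading theorem for $f_0$ \cite{aw}. Let $U_0(x_1-c_0t)$ be the planar front of $f_0$, with $c_0>0$ and $U_0'<0$ \cite{aw,fm}. Let $V$ solve \eqref{whole} with $V(x,0)=U_0(x_1)$. By comparison,
\begin{equation}\label{V}
U_0(x_1-c_0t)\leq V\leq Ce^{Ct-cx_1},\qquad V_t\geq e^{-Lt}e^{t\Delta}(-c_0U_0')>0 .
\end{equation}
We first show that there is a deterministic $m(\eps)>0$ such that
\begin{equation}\label{mono}
V_t\geq m(\eps)\quad\text{wherever }\eps\leq V\leq1-\eps\text{ and }t\geq t_\eps,
\end{equation}
where $t_\eps<\infty$ may depend on $f$.

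\step{1} In case (a), \eqref{mono} is a theorem of Zlato\v s \cite[Section 2, Conclusion (C) and Theorem 2.4]{z17}. It holds for $N\leq3$, for Lipschitz reactions $f\geq f_0$ with a constant ignition temperature that are nonincreasing near $u=1$, and for front-like initial data with exponential decay. The constant $m(\eps)$ depends only on $\eps$ and the uniform bounds on the reaction.

\step{2} Consider case (b). Let $f_n$ belong to the support of the law, with corresponding solutions $V_n$. Let $x_n\in\R^N$ and write $b_n(t)=V_n(x_n,t)$. Suppose that
\begin{equation}\label{slow}
\eps/2\leq b_n(s_n)\leq1-\eps,\qquad b_n'(s_n)\to0 .
\end{equation}
By \eqref{V}, $s_n\to\infty$. Along a subsequence, $f_n(x_n+\cdot,\cdot)$ converges to some $f_*$ in the support, and $V_n(x_n+\cdot,s_n+\cdot)$ converges to an entire solution $w$ with $w_t\geq0=w_t(0,0)$. By the strong maximum principle, $w$ is a steady state with values in $(0,1)$. By hypothesis it is not stable. So the principal Dirichlet eigenfunction $\psi$ of some ball centered at $0$ satisfies $\Delta\psi+\partial_uf_*(x,w)\psi=2\Lambda\psi$ with $\Lambda>0$. Apply the Harnack inequality to $\partial_tV_n$ between the times $s_n-j$ and $s_n-j+1$, and then compare with $e^{\Lambda t}\psi$. For each fixed $j\geq2$ and all large $n$, we get
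\begin{equation}\label{grow}
b_n'(s_n)\geq c\,e^{\Lambda j}\,b_n'(s_n-j),
\end{equation}
with $c>0$ independent of $j$ and $n$.

If \eqref{mono} fails, we can choose $f_n,x_n,t_n$ with $\eps\leq b_n(t_n)\leq1-\eps$ and $b_n'(t_n)\to0$. By the convergence to a steady state just shown, $b_n(t_n-1)\geq3\eps/4$ along a subsequence. Let $s_n$ minimize
\[
\frac{b_n'(s)}{b_n(s-1)-\eps/2}
\]
over those $s\in[1,t_n]$ for which the denominator is positive. The minimum tends to $0$, so \eqref{slow} holds. For fixed $j$, the Harnack inequality gives
\[
b_n(s_n-1)-b_n(s_n-j-1)\leq C_jb_n'(s_n)=o\big(b_n(s_n-1)-\eps/2\big).
\]
So the ratio of the denominators at $s_n-j$ and at $s_n$ tends to $1$. By minimality, $b_n'(s_n-j)\geq b_n'(s_n)/2$ for large $n$. For large $j$ this contradicts \eqref{grow}.

\step{3} Case (c) reduces to (b). Otherwise there are $f_n\to f_0$ with stable steady states $0<w_n<1$. By (f2) and the maximum principle, each $w_n$ takes a value in $[\eta,1-\eta]$. After translations, a subsequence converges to a stable steady state of $f_0$ with values in $(0,1)$.

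Liu, Wang, Wei and Wu \cite{lwww} proved that bounded stable solutions of $\Delta w+f_0(w)=0$ in $\R^N$ are constant, provided $f_0\in C^1$ has finitely many zeros, all nondegenerate, and there is no bounded nonconstant stable solution on $\R$. The last condition holds here, since such a solution would be monotone and $\int_0^1f_0\neq0$. So the limit equals $\theta_0$. This contradicts stability, because $f_0'(\theta_0)>0$.

\step{4} We now average over base points, as in the construction of Busemann functions in \cite{dh}. Let $y$ be uniformly distributed in $[n,2n]^N$ and independent of $f$. Define $\tau(y)$ by $V(y,\tau(y))=1/2$. By \eqref{V}, $\tau(y)\geq cn$ for large $n$. Extend $V$ to negative times by its initial value. The laws of
\[
\big(f(\cdot+y,\cdot),\,V(\cdot+y,\cdot+\tau(y))\big)
\]
are tight by parabolic estimates, and their first marginal is the law of $f$. By \eqref{mono}, every weak limit is carried by $\mathcal X$.

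Replacing $y$ by $y+y'$ amounts to applying $S_{y'}$ to this pair, and it changes the law by $O(1/n)$ in total variation. The map $S_{y'}$ is continuous at each point of $\mathcal X$, because $W(y',\cdot)$ is strictly increasing. Hence every weak limit is a stationary front.
\end{proof}

\section{Optimality of the rate}

The examples are media with fast lanes. The front spreads outward from each lane, so a delay produced inside a lane is corrected only by the other lanes.

\begin{proof}[Proof of Theorem \ref{sharp}]
\textit{Step 1. The media.} Write $x=(x_1,y)$ and $\langle y\rangle=\sqrt{1+|y|^2}$. Let $b>0$ be small. Set $\varphi_\infty=b\langle y\rangle$. For $n<\infty$, let $\varphi_n$ be $4n$-periodic in each coordinate of $y$ and equal to $b\langle y\rangle$ for $|y|\leq n$, with derivatives of orders one to three bounded by $Cb$. Define
\[
T=2x_1+\varphi_n(y),\qquad W=\frac1{1+e^{-\xi}},\qquad f_n=u(1-u)\big(1+\Delta T+|\nabla T|^2(2u-1)\big).
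\]
A direct computation shows that $W$ solves \eqref{whole} and that $p=W(1-W)$. The reaction $f_n$ is within $O(b)$ of $u(1-u)(8u-3)$, and $f_n\geq u(1-u)(8u-7/2)$. So (f1), (f2) and (A) hold uniformly in $n$. Below, constants may depend on $b$ but not on $n$.

\step{2} \textit{The linearized equation.} Let $b'=b^2/(4+b^2)$ and $\Phi=\varphi_n+b'\xi$. For $\nu\in(0,1)$,
\[
\Lop(pe^{\nu\Phi})=\nu pe^{\nu\Phi}\big[b'-\Delta\Phi-\nu|\nabla\Phi|^2-2(2W-1)\nabla T\cdot\nabla\Phi\big].
\]
For $|y|<n$, both $\Delta\Phi=(1-b')\Delta\varphi_n$ and $\nabla T\cdot\nabla\Phi=(1-b')(|\nabla\varphi_n|^2-b^2)$ are $O(1/\langle y\rangle)$. Moreover, $pe^{\nu\Phi}$ is bounded when $|y|$ is bounded. For a small fixed $\nu$ we therefore have $\Lop(pe^{\nu\Phi})\geq cpe^{\nu\Phi}-C$. Also $\Lop1\geq\beta-Cp$ and $p\leq e^{-|\xi|}$. So, for large $C_1$ and some $c_1,C_2>0$, the function $\Psi=pe^{\nu\Phi}+C_1$ satisfies
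\[
\Lop\Psi\geq c_1\Psi-C_2p,\qquad\Psi\geq p\,e^{c_1(|y|+|\xi|)}\qquad\text{for }|y|<n .
\]
Let $\rho\leq n$ and $\mathcal C=\{x:|y|+|\xi(x,3)|\leq\rho\}$. Comparison in $\{|y|<n\}$ gives, for $t>3$,
\[
p\,P_{t,3}\one_{\R^N\setminus\mathcal C}\leq e^{-c_1\rho}\Big(e^{-c_1(t-3)}\Psi+\frac{C_2}{c_1}\big(1-e^{-c_1(t-3)}\big)p\Big)+e^{-c_1n}(\Psi+C_2tp).
\]
The last term is absent when $n=\infty$. At $x_t=((t-b)/2,0)$ we have $\xi=0$, $p=1/4$ and $\Psi\leq C$. Fix $\rho$ large and let $t_n=e^{c_1n/2}$. For large $n$ and $3<t\leq2t_n$, we get $P_{t,3}\one_{\mathcal C}(x_t)\geq1/2$. The set $\mathcal C$ is bounded, so $P_{3,2}\one_{B_1}\geq c\one_{\mathcal C}$ by \eqref{kernel}. Hence
\begin{equation}\label{stay}
P_{t,2}\one_{B_1}(x_t)\geq c\qquad\text{for }3<t\leq2t_n .
\end{equation}

\step{3} \textit{The obstacle.} Let $K=\overline{B_2(z)}$ with $z=(0,z')$ and $|z'|\leq1$. Then $K\supset B_1$. Under the Dirichlet condition, the construction in Section 3 gives $u\leq W$. Let $Z$ solve \eqref{whole} with $Z(x,0)=W(x,-\chi(x))$, where $0\leq\chi\leq1$ is a fixed nonzero continuous function supported in $B_1$. For $t\geq0$ we have $u\leq Z$ in $\Omega$ and $W^{-1}\leq Z\leq W$. The heat kernel lower bound gives $W-Z\geq c$ on $B_1\times[1,3]$.

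Apply Lemma \ref{onestep} to $Z(\cdot,\cdot+1)$, with $\iota=1$, $D=1$ and $M=0$. Here $Y_h(x,t)=Z(x,t+1-h)-W(x,t)$. By the preceding bounds, $1-c\one_{B_1}$ is a phase bound at time $2$ if $c$ is small. So at each integer time $s>2$ there is a phase bound $g$ with
\[
e^{kg}=e^k\big(1-c\,P_{s,2}\one_{B_1}\big).
\]
By \eqref{stay}, there is $c_3>0$ such that $g(x_s)\leq1-c_3$ for all integers $s$ with $10\leq s\leq2t_n$. Take $h=1-c_3$ and $\sigma=0$ in \eqref{phase}. This gives
\[
u(x_s,s+c_3)\leq Z(x_s,s+c_3)\leq W(x_s,s)=\tfrac12\leq W(x_s,s+c_3)-c .
\]

For $n=\infty$ this holds for all integers $s\geq10$, while $u_\infty(x_s)\to1$ by \eqref{trap}. This proves (i).

For $n<\infty$, take $s\in[t_n+1,t_n+2]$. Then $s\geq T(z)+t_n$ and $|x_s-z|\geq t_n/4$. The medium is invariant under translations in $x_1$ and periodic in $y$. So the same conclusion holds for every $z$ whose transverse part lies within distance $1$ of $4n\mathbb Z^{N-1}$. These points fill a fraction at least $cn^{1-N}$ of $B_{t_n}$. Since $n=2c_1^{-1}\log t_n$, this proves (ii).
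\end{proof}

\end{document}
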